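# The Price of Parallel Composition in (Metric) Bisimulation Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behavioural distances are designed for compositional reasoning: the distance $d$ of a parallel composition is at most the sum of the distances of its $n$ components, and each summand is computable in polynomial time. We ask how much more can be learned without building the product state space. Our components are Markov chains which run in lock-step and do not communicate at all.

We first show that deciding a threshold for the discounted distance is EXPTIME-complete. Our main result is that, for every discount factor, approximation within a factor $n^{1/2-\varepsilon}$ is PSPACE-hard. Without discount it is even PSPACE-hard to tell distances near $0$ from distances near $1$. The exponent $1/2$ is sharp: for the undiscounted $T$-step distance the sum bound is off by a factor $O(\sqrt{nT\log(2/d)})$. We also give a polynomial-time algorithm whose ratio is exponential in $T$, but independent of $n$.

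## 1 Introduction

A behavioural distance has three descriptions. It is the least fixpoint of an equation built from the Kantorovich lifting, the largest difference that a real-valued modal formula can observe [4, 7], and the value of a game between a spoiler and a defender. König and Mika-Michalski [12] relate these descriptions for coalgebras of a general branching type. They close by asking whether efficient algorithms can supply strategies for their game. For an explicitly given Markov chain, the distance itself is computable in polynomial time [6].

However, systems are usually given as parallel compositions, whose state space is exponentially large. The standard remedy is to bound the distance of a composition in terms of the distances of its components [7, 10]. Bacci, Bacci, Larsen and Mardare [1] also exploit the composition in exact computations, with good experimental results.

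In the two-valued world, the success of such methods depends on communication. Bisimilarity of communicating systems is EXPTIME-complete [14], whereas Groote and Moller [11] decide it in polynomial time for interleavings without communication. One might expect the same for distances. Indeed, for independent chains that make a single step, the distance is the total variation distance of two product distributions. This is #P-hard to compute [3], but it has a fully polynomial randomized approximation scheme [8].

We show that this expectation fails, already for $n$ independent Markov chains running in lock-step. Distance zero is decided componentwise here. Nevertheless, our first result is that comparing the discounted distance with a fixed threshold is EXPTIME-complete (Theorem 8). So there is no exact polynomial-time method, unconditionally.

Our main result concerns approximation. For every discount factor, approximating the distance within a factor $n^{1/2-\varepsilon}$ is PSPACE-hard, and it is PSPACE-complete for discounted and finite-horizon distances (Theorem 16). For the undiscounted distance it is PSPACE-hard to distinguish $d\le\varepsilon$ from $d\ge1-\varepsilon$ (Theorem 17). Hence, unless NP = PSPACE, neither player has short, efficiently checkable certificates even for such coarse claims.

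Two upper bounds complement this. For the undiscounted distance over $T$ steps, the sum of the component distances is within a factor $O(\sqrt{nT\log(2/d)})$ of the truth (Theorem 18). So the simplest compositional rule already attains the best possible exponent of $n$ among ratios that are polynomial in $T$ and $\log(2/d)$. If the ratio may be exponential in $T$, the dependence on $n$ can be removed (Theorem 19).

The closest hardness result known to us is due to Ben Daniel [2], who proves PSPACE-completeness of a causal distance between succinct randomized programs. (A companion paper announced there, which we have not seen, applies this to Markovian couplings.) Two of our ingredients also appear in [2]: the use of public-coin protocols, and the encoding of a choice as the difference of two coupled uniform values. There, the output function makes all the bits interact, and the zero test is already hard. In our setting all interaction has to come from the Kantorovich lifting itself.

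Section 2 treats the exact case and Section 3 the approximate case. Both begin with foundations, then describe a network, and then analyse it from the side of the defender and of the spoiler. Section 3 ends with the algorithms, and Section 4 concludes. All proofs are in Appendix A.

## 2 Networks and Games for the Exact Case

### 2.1 Foundations for the Exact Case

A *labelled Markov chain* is a coalgebra $\langle\ell,\tau\rangle\colon X\to\Sigma\times\mathcal DX$, where $X$ and $\Sigma$ are finite and $\mathcal D$ is the distribution functor. As an input, it has rational probabilities written in binary. For a pseudometric $d\le1$ on $X$, the Kantorovich lifting is
$$d^K(\mu,\nu)=\max_f\,(\mathbb E_\mu f-\mathbb E_\nu f)=\min_\pi\mathbb E_\pi d,$$
where $f\colon X\to[0,1]$ is non-expansive and $\pi$ is a coupling of $\mu$ and $\nu$. We fix a rational discount factor $\lambda\in(0,1]$.

**Definition 1 (Behavioural distance).** The behavioural distance $d$ is the least solution of
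$$d(x,y)=\begin{cases}1&\text{if }\ell(x)\ne\ell(y),\\ \lambda\, d^K(\tau x,\tau y)&\text{otherwise.}\end{cases}$$
We write $d_T$ for the $T$-th iterate, starting from $d_0=0$. Then $d=\sup_Td_T$ and $d\le d_T+\lambda^T$.

This is the distance of [12] when the evaluation maps are the label tests and the discounted expectation. In the game of [12], the defender D wins from $(x,y,\eta)$ if $\eta>d(x,y)$, and does not if $\eta<d(x,y)$. We therefore view couplings, which give upper bounds, as strategies of D, and lower bounds as strategies of the spoiler S.

**Definition 2 (Network).** A network is a list of $n$ labelled Markov chains $X_1,\dots,X_n$. It denotes the chain on $\prod_iX_i$ with
$$\ell(x)=(\ell_1x_1,\dots,\ell_nx_n),\qquad \tau(x)=\tau_1x_1\otimes\dots\otimes\tau_nx_n.$$
We write $d^i$ and $d^i_T$ for the distances in $X_i$.

The following bounds are well known [7, 10].

**Lemma 3.** $\max_id^i(x_i,y_i)\le d(x,y)\le\sum_id^i(x_i,y_i)$, and likewise for $d_T$.

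**Example 4.** Let $\lambda=1$ and $\beta\le1/n$. Component $i$ waits $t_i$ steps and then shows a coin, with probability of heads $1/2$ if started in $x_i$ and $1/2+\beta$ if started in $y_i$. If all $t_i$ differ, then $d(x,y)=1-(1-\beta)^n$, which has order $\beta n$. If they are all equal, the order is only $\beta\sqrt n$. So D gains by making the components reveal their differences together.

We reduce from the following problem. Given are a 3-CNF formula $\psi(z,r,w,z')$ and a vector $z_0$, where $z,z'$ are bit vectors of the same length as $z_0$, $r$ is a bit, and $w$ is a vector of auxiliary bits. A set $W$ is *safe* if for all $z\in W$ and all $r$ there are $w$ and $z'\in W$ satisfying $\psi$. Does $z_0$ lie in a safe set?

This problem is EXPTIME-hard, since EXPTIME equals alternating polynomial space [5]. Here $z$ is a configuration, $r$ resolves universal choices, and $w$ holds the gate values of a circuit which checks one step. Accepting configurations loop, and rejecting ones have no successor. We assume that clauses are non-empty and contain no variable twice.

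### 2.2 The Network for the Exact Case

Let $\lambda<1$ and $\eta=\lambda^9$. Every component stores a constant bit $\sigma$ and a few further bits, and computes modulo $2$. Time is divided into rounds, each of which begins with a *drawing step*.

- For each variable $u$ of $w$, one component draws a uniform bit $b_u$.
- For each pair $z_j,z'_j$, one component sets $b_{z_j}:=b_{z'_j}$ and draws a new uniform bit $b_{z'_j}$.
- One component draws a uniform bit $r$, shows it as its label, and sets $b_r:=r\sigma$.
- For each clause $C$, one component draws bits $b_\alpha$, indexed by the at most seven satisfying assignments $\alpha$ of $C$, uniformly subject to $\sum_\alpha b_\alpha=\sigma$.

A round is a sequence of *blocks*, and a block consists of an idle step followed by $k\le7$ *slots*. The drawing step serves as the idle step of the first block.

- For each clause $C$ there is a block with one slot per $\alpha$, in which the component of $C$ emits $b_\alpha$.
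- For each variable $u$ of each clause $C$ there is a block with two slots $c\in\{0,1\}$. In slot $c$, the component holding $b_u$ emits $b_u+(1-c)\sigma$, and the component of $C$ emits $\sum_{\alpha(u)=c}b_\alpha$.

To *emit* $b$ in the $l$-th of $k$ slots means to show label $b$ with probability $(1+t_{k,l})/2$ and label $1-b$ otherwise. Here $t_{k,l}\in(0,1)$ is the rational solution of
$$\lambda^{l+1}\bigl(t+(1-t)\lambda^{k-l}\eta\bigr)=\eta.\tag{1}$$
All other labels are $0$. The size of each component is linear in the length of a round.

Two states $x,y$ are *aligned* if they are at the same position of a round, have the same labels, and $\sigma=0$ throughout $x$ while $\sigma=1$ throughout $y$. Between two rounds, the difference of their bits $b_{z'}$ is their *configuration*. After the drawing step, the differences of the bits $b_u$ form an assignment of $\psi$. The pair is *legal* if, for each clause $C$, the difference of the vectors $(b_\alpha)$ is the unit vector at the restriction of this assignment to $C$. In particular, the assignment then satisfies $\psi$.

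**Lemma 5.** Let $(x',y')$ be aligned just after a drawing step, and let $(x'',y'')$ be an aligned pair with the same bits at the end of the round. Then $\lambda\,d(x',y')=\Phi(d(x'',y''))$ for an affine map $\Phi$ with slope in $(0,\lambda]$. Moreover $\Phi(\eta)\ge\eta$, with equality iff $(x',y')$ is legal.

### 2.3 Defender Strategy for the Exact Case

D copies the public bit $r$ and shifts the freshly drawn hidden bits by a satisfying assignment.

**Proposition 6.** An aligned pair whose configuration lies in a safe set has distance at most $\eta$.

### 2.4 Spoiler Strategy for the Exact Case

Conversely, every block costs D at least one slot, and every illegal move costs a further one.

**Proposition 7.** Every aligned pair between two rounds has distance at least $\eta$. The configurations of the pairs at distance exactly $\eta$ form a safe set.

**Theorem 8.** For every rational $\lambda\in(0,1)$, it is EXPTIME-complete to decide whether two states of a network satisfy $d(x,y)\le\lambda^9$.

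## 3 Networks and Games for the Approximate Case

In Section 2 an illegal move costs very little. To obtain a large gap, we replace the polynomially many slots by exponentially many random events. A difference between the two sides will survive each stage only with a small probability. The surviving differences are revealed together at the end, so $k$ survivors cost about $\sqrt k$.

D therefore wants all components to survive on the same event. In each stage D chooses, for each component, one of two time steps at which survival is decided. Events decided in the same step can be made to coincide, whereas events decided in different steps cannot. So components can share their cost only if they agree on a whole word of choices.

### 3.1 Foundations for the Approximate Case

A *stochastic formula* $\Psi$ is a 3-CNF formula whose $V$ variables are ordered and marked as existential or random. Random variables receive fair bits, and existential ones are chosen with knowledge of the earlier values. The *value* of $\Psi$ is the largest achievable probability of satisfying it.

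Distinguishing value $1$ from value at most $1/2$ is PSPACE-hard. Indeed, PSPACE has public-coin interactive proofs with perfect completeness [16], and the verifier's decision can be written in 3-CNF with final existential variables. By adding final existential copies of the random variables, we may assume that the last variable of each clause is existential. We also assume that the number $m$ of clauses is a power of two.

Fix an integer $r\ge1$, and let $q\ge\max\{V,8(r+1)m^2\}$ be a power of two of polynomial size. The components are indexed by the $n=q^r$ polynomials $p$ over $\mathbb F_q$ of degree less than $r$. Let $\chi$ map $\mathbb F_q$ onto the clauses with fibres of equal size. For $h\in\mathbb F_q^3$ put $h(p)=\chi(h_2\,p(h_1)+h_3)$. (This is a disperser, a tool used for gap amplification by Zuckerman [17].)

We consider binary words of length $J=2Vq^3$. For each $h$, such a word contains an assignment to the variables, followed by a second one. A position is *random* if it holds a random variable of a first assignment, and *existential* otherwise. Component $p$ *accepts* a word if, for every $h$, the first assignment satisfies the clause $h(p)$ and the second agrees with it on the variables of that clause.

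Acceptance is checked by a layered automaton, which stores a variable of $h(p)$ from its first to its second occurrence. A letter is *forbidden* if it completes a violation of $h(p)$ or contradicts the stored value. We will use three properties:

- Each layer has at most eight states, and the first and the last layer have one.
- Each state allows some letter, and at random positions it allows both.
- Each letter acts as a partial *injection* from one layer to the next. This is the purpose of the second assignment.

A distribution on words is *fair* if each random letter is uniform given the preceding letters.

**Lemma 9.** If $\Psi$ has value $1$, the existential letters can be chosen, depending on the preceding letters, so that all components always accept. If $\Psi$ has value at most $1/2$, a word drawn from any fair distribution is accepted by fewer than $q$ components with probability at least $1/3$.

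Next we need a way to make a difference survive rarely. Put
$$L=8J,\qquad P=64nJL,\qquad K=64nJP,\qquad M=KP.$$

**Definition 10 (Attenuator).** For $x\in\mathbb Z_M$, let $\mathcal A(x)$ be the distribution on $\mathbb Z_M$ proportional to
$$z\mapsto\cos^{2L}\bigl(\pi(z-x/K)/P\bigr).$$
On vectors, $\mathcal A$ acts independently in each coordinate.

We measure differences by chords. For real $a$ let
$$\zeta(a)=e^{2\pi ia/P},\qquad\langle a\rangle=\frac{|\zeta(a)-1|}{|\zeta(1)-1|}.$$
The function $\langle\cdot\rangle$ is subadditive and increases with the distance to $P\mathbb Z$. On integers it is either $0$ or at least $1$. Since $4/P\le|\zeta(1)-1|\le7/P$, it is at most $P/2$. We apply it to vectors coordinatewise.

### 3.2 The Network for the Approximate Case

Let $I_j$ be the set of pairs $(p,s)$, where $s$ is a state in layer $j$ of the automaton of $p$. For a letter $b$, the map $R_b$ sends a vector indexed by $I_j$ to one indexed by $I_{j+1}$. It moves entries along the $b$-transitions and fills the remaining places with $0$. A *splitting* of a vector $a$ is a pair $(a^0,a^1)$ with $a^0+a^1=a$, such that $a^b$ vanishes wherever $b$ is forbidden.

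The network runs through stages $j=0,\dots,J-1$, one per letter. At the start of stage $j$ it holds a vector $x\in\mathbb Z_M^{I_j}$, and it proceeds as follows.

- **Step 1:** If the position is random, move to $(u,v)=(R_0x,R_1x)$. Otherwise draw a uniform splitting $(x^0,x^1)$ of $x$ and move to $(u,v)=(R_0x^0,R_1x^1)$.
- **Step 2:** Draw $z\sim\mathcal A(u)$ and move to $(z,v)$.
- **Step 3:** Draw $z'\sim\mathcal A(v)$ and start the next stage with $z+z'$.

All these states have the same label. After the last stage, component $p$ holds a single number $x_p$. It draws two independent signs with means $\operatorname{Re}\zeta(x_p)/n$ and $\operatorname{Im}\zeta(x_p)/n$, and shows them forever.

Every operation acts separately and independently on each component, so this is a network. A component has $O(JM^{16})$ states, which is polynomial for fixed $r$. The probabilities will be rounded to rationals at the end.

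For a non-empty set $S$ of components, let $\Delta_S$ be the distance, in the network formed by $S$, between the initial vectors $(0,\dots,0)$ and $(1,\dots,1)$. With $\rho$ the number of random positions, the natural unit is
$$\delta=\frac{\lambda^{3J+1}\,2^\rho}{K^J\,nP}.$$

### 3.3 Defender Strategy for the Approximate Case

Although the attenuators use independent randomness, $n$ of them pass on a common difference almost as rarely as a single one.

**Lemma 11 (Synchronization).** Let $\mathbf e\in\{0,1\}^I$ have at most $n$ ones, and let $f\colon\mathbb Z_M^I\to\mathbb R$ satisfy $|f(z+\mathbf e)-f(z)|\le c$ for all $z$. Then, for all $x$,
$$\bigl|\mathbb E_{\mathcal A(x+\mathbf e)}f-\mathbb E_{\mathcal A(x)}f\bigr|\le\Bigl(1+\frac2{9J}\Bigr)\frac cK.$$

D follows a winning strategy for $\Psi$, and plays the letter $b$ by placing the whole difference in $x^b$.

**Proposition 12.** If $\Psi$ has value $1$, then $\Delta_S\le9\delta\sqrt{|S|}$.

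### 3.4 Spoiler Strategy for the Approximate Case

The spoiler must cope with arbitrary couplings, which may create large differences and try to cancel them later. Call a norm $N$ *admissible* if it is invariant under sign changes of coordinates and $\|\cdot\|_\infty\le N\le\|\cdot\|_1$. By convexity, such a norm is monotone on non-negative vectors. Put $\kappa=L/(L+1)$.

**Lemma 13 (Separation).** Let $|I|\le8n$ and $x,a,b\in\mathbb Z_M^I$. Let $(z,z')$ be any coupling of $\mathcal A(x)$ and $\mathcal A(x+a)$, and let $N$ be admissible. Then:

1. $\mathbb E\,N\langle z'-z+c\rangle\ge\kappa\,N\langle a/K+c\rangle$ for every real vector $c$.
2. $\mathbb E\,N\langle z'-z+b/K\rangle\ge\bigl(1-\frac1{4J}\bigr)\frac\kappa K\bigl(N\langle a\rangle+N\langle b\rangle\bigr)$.

The second bound is the heart of the construction: attenuating two vectors at different times costs the *sum* of their norms, rather than the norm of their sum.

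Accordingly, we define $N_j$ on $\mathbb R^{I_j}$ by $N_J=\|\cdot\|_2$ and
$$N_j(a)=\begin{cases}\frac12\bigl(N_{j+1}(R_0a)+N_{j+1}(R_1a)\bigr)&\text{at a random position,}\\[2pt] \min_{(a^0,a^1)}\bigl(N_{j+1}(R_0a^0)+N_{j+1}(R_1a^1)\bigr)&\text{otherwise.}\end{cases}$$
The minimum ranges over the real splittings of $a$.

**Lemma 14.** Every $N_j$ is an admissible norm. If $\Psi$ has value at most $1/2$, then $N_0(\mathbf 1_S)\ge|S|/(3\sqrt q)$.

**Proposition 15.** $\Delta_S\ge\delta\,N_0(\mathbf 1_S)/5$.

Comparing the two strategies yields our main result.

**Theorem 16.** Fix a rational $\lambda\in(0,1]$ and $0<\varepsilon<1/2$. Given a network with $n$ components, states $x,y$, a horizon $T$ in unary and a rational $\eta>0$, it is PSPACE-complete to distinguish
$$d_T(x,y)\le\eta\qquad\text{from}\qquad d_T(x,y)>n^{1/2-\varepsilon}\eta.$$
Hardness holds for instances in which $d_T(x,y)=d(x,y)$ and both $T$ and $\log(1/d(x,y))$ are at most $n^\varepsilon$. For $\lambda<1$, the problem with $d$ in place of $d_T$ is PSPACE-complete as well.

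Without discount, we can let the components restart and so turn the relative gap into an absolute one.

**Theorem 17.** Let $\lambda=1$ and $0<\varepsilon<1/2$. For networks it is PSPACE-hard to distinguish $d(x,y)\le\varepsilon$ from $d(x,y)\ge1-\varepsilon$.

### 3.5 Algorithms for the Approximate Case

We now bound how much D can gain by sharing. For total variation, which is the case $T=2$, Kontorovich [13] proved a bound of the following kind without the logarithm.

**Theorem 18.** Let $\lambda=1$ and $d=d_T(x,y)\in(0,1)$. Then
$$\Bigl(\sum_id^i_T(x_i,y_i)^2\Bigr)^{1/2}\le\frac d{1-d}\sqrt{2T\ln(1/d)}.$$
Consequently, $\min\{1,\sum_id_T^i(x_i,y_i)\}$ lies between $d$ and $3\sqrt{nT\ln(2/d)}\cdot d$.

By Theorem 16, no polynomial-time algorithm achieves a ratio $n^\alpha(T\log(2/d))^c$ with constants $c$ and $\alpha<1/2$, unless P = PSPACE.

For short horizons one can do much better. The components then only need to agree on the order of magnitude of the next distance, and otherwise they can be optimized separately.

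**Theorem 19.** There is a deterministic polynomial-time algorithm which, given a network, states $x,y$ and $T\ge1$ in unary, detects whether $d=d_T(x,y)$ is zero and otherwise computes $D$ with
$$d\le D\le\bigl(C\log_2(2/d)\bigr)^{3T}\,d.$$
The constant $C$ depends only on $\lambda$.

## 4 Conclusion

Independent components are as simple as possible for behavioural equivalence. For behavioural distance they can encode interactive proofs and alternating machines, because a coupling must keep the components independent on each side but may correlate their differences.

Several questions remain open. If the ratio may depend on $n$ alone, we only know that the best polynomial-time ratio lies between $n^{1/2-o(1)}$ and $n$, assuming P ≠ PSPACE. For $\lambda=1$ and unbounded horizon, both the exact and the approximate problem are PSPACE-hard and in EXPTIME, and we have not closed this gap. Finally, it would be interesting to know for which functors and evaluation maps of [12] the distance of a product remains tractable.

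## A Proofs

### A.1 Networks and Games for the Exact Case

**Proof of Lemma 3.** Use induction on $T$. For the first inequality, project an optimal coupling to component $i$. For the second, take the product of optimal couplings. Then let $T\to\infty$. ∎

**Proof of Lemma 5.** During the rest of the round the stored bits do not change, and transitions never depend on the current label. So all aligned pairs with the given bits at a given position have the same distance. If this distance is $c$ after a step, then before the step it is $\lambda(c+(1-c)t)$, where $t$ is the total variation distance of the next labels.

Call a slot *active* if some component emits different bits on the two sides. Outside active slots we have $t=0$. In an active slot one or two components differ, and $t=t_{k,l}$ in both cases, since $(\frac{1+t}2)^2-(\frac{1-t}2)^2=t$.

Let $\Phi$ be the composition of these maps, including a factor $\lambda$ for the drawing step. Each map is strictly increasing with slope at most $\lambda$. On $[0,1)$, an active slot gives a strictly larger value than an inactive one. By (1), a block with exactly one active slot maps $\eta$ to $\eta$.

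Every block has an active slot, because the two sides differ in $\sigma$. Hence $\Phi(\eta)\ge\eta$, with equality iff every block has exactly one. For the block of $C$, this says that the difference vector is a unit vector at some $\alpha$. For the blocks of its variables, it then says that $\alpha$ agrees with the assignment. ∎

**Proof of Proposition 6.** Let $c$ be the largest distance of an aligned pair with configuration in the safe set $W$, attained at configuration $z$. Couple the drawing step as follows. Both sides use the same $r$. Choose $w$ and $z'\in W$ satisfying $\psi(z,r,w,z')$, and obtain the new bits on the right by adding $w$, $z'$ and the corresponding unit vectors to those on the left.

For each $r$, this translation maps the uniform distribution on the left to the one on the right, so it defines a coupling. All its pairs are legal. If $c>\eta$, Lemma 5 gives $c\le\eta+\lambda(c-\eta)$, a contradiction. ∎

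**Proof of Proposition 7.** Fix an optimal coupling for the drawing step of an aligned pair. By Lemma 5, the distance of the pair is an average of terms $\lambda$, arising from different labels, and terms $\Phi(d(x'',y''))$.

Let $c$ be the least distance of an aligned pair between rounds. If $c<\eta$, every term is at least $\min\{\lambda,\eta-\lambda(\eta-c)\}>c$, which is impossible.

So every term is at least $\eta$. If the average equals $\eta$, then all pairs in the support of the coupling are aligned and legal, and they lead to pairs at distance $\eta$. Both values of $r$ occur in the support, which proves safety. ∎

**Proof of Theorem 8.** By Propositions 6 and 7, an aligned pair with configuration $z_0$ has distance at most $\eta$ iff $z_0$ lies in a safe set. For membership, build the product and apply the polynomial-time algorithm of [6]. ∎

### A.2 Networks and Games for the Approximate Case

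#### A.2.1 Foundations

**Proof of Lemma 9.** For value $1$, play a winning strategy in every first assignment and repeat its outcome in the second.

Now let the value be at most $1/2$. Fix $q$ components and a clause $C$, and let $Y$ count those with $h(p)=C$ for a uniform $h$. Each $h(p)$ is uniform. Given $h_1$, the values $h(p)$ and $h(p')$ are independent unless $p(h_1)=p'(h_1)$, which has probability at most $r/q$. Therefore $\mathbb EY=q/m$ and $\operatorname{Var}Y\le(r+1)q/m$.

Chebyshev's inequality gives $\Pr[Y=0]\le(r+1)m/q$. By a union bound, the $q$ components together check every clause for at least $7/8$ of all $h$.

Under a fair distribution, each first assignment violates the formula with probability at least $1/2$. So with probability at least $1/3$, more than a quarter of them do. For such a word and any $q$ components, there is an $h$ whose first assignment violates a clause and for which all clauses are checked. Hence one of these components rejects. ∎

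Both strategies use the following estimate for the final step.

**Lemma 20.** After the last stage, with $\beta=|\zeta(1)-1|/n$,
$$\tfrac1{10}\lambda\beta\,\|\langle y-x\rangle\|_2\le d(x,y)\le\lambda\beta\,\|\langle y-x\rangle\|_2.$$

**Proof.** We have $d(x,y)=\lambda t$, where $t$ is the total variation distance of two vectors of independent signs, with mean vectors $u$ and $u+a$. Here $\|a\|_2=\beta\|\langle y-x\rangle\|_2$, and every point $v$ on the segment between the means has $\|v\|_2\le n^{-1/2}\le1/2$.

Along this segment, the derivative of the distribution has $\ell_1$-norm at most $(\sum_ja_j^2/(1-v_j^2))^{1/2}\le2\|a\|_2$, by Cauchy–Schwarz. Thus $t\le\|a\|_2$.

For the lower bound let $a\ne0$ and $g=a/\|a\|_2$. For signs $\xi$ with mean $v$,
$$\frac\partial{\partial v_j}\mathbb E\sin(g\cdot\xi)=\sin g_j\cdot\operatorname{Re}\prod_{l\ne j}(\cos g_l+iv_l\sin g_l).$$
The product has modulus at least $1-\|g\|_2^2/2=1/2$. Its argument is at most $\sum_l|v_l\tan g_l|\le2\|v\|_2\le1$ in absolute value. So its real part is at least $1/4$. Consequently $2t\ge\frac14\sum_ja_j\sin g_j\ge\|a\|_2/5$. ∎

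We also need the Fourier expansion
$$\cos^{2L}(\pi t/P)=4^{-L}\sum_{|l|\le L}\binom{2L}{L+l}\zeta(lt).$$
Since $L+1<P$ and $P$ divides $M$, summation over $\mathbb Z_M$ shows that the normalizing constant of $\mathcal A(x)$ does not depend on $x$, and that
$$\mathbb E_{z\sim\mathcal A(x)}\,\zeta(z)=\kappa\,\zeta(x/K).\tag{2}$$

#### A.2.2 Defender Strategy

**Proof of Lemma 11.** Assume $\mathbf e\ne0$, put $\theta=1/K$, and partition $\mathbb Z_M^I$ into cycles $\{z+k\mathbf e\mid k\in\mathbb Z_M\}$. On one cycle, $\mathcal A(x)$ and $\mathcal A(x+\mathbf e)$ have weights $g(k)$ and $g(k-\theta)$. Here $g\ge0$ is a trigonometric polynomial of period $P$ and degree at most $Ln<P$. Its angular frequencies are at most $\omega=2\pi Ln/P\le1/(10J)$ in absolute value.

Let $\nabla h(t)=h(t)-h(t-1)$. On $e^{i\nu t}$ with $|\nu|\le\omega$, this operator acts as multiplication by $u=1-e^{-i\nu}$, where $|u|<1$. The shift by $\theta$ acts as multiplication by $(1-u)^\theta$. So the binomial series yields
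$$g(t)-g(t-\theta)=\nabla F(t),\qquad F=\theta\sum_{s\ge0}c_s\nabla^sg,\qquad c_s=\prod_{l=1}^s\frac{l-\theta}{l+1}\in(0,1].$$

Write $\|h\|=\int_0^M|h|$. Bernstein's inequality in $L^1$ [18] states that $\|h'\|\le\omega\|h\|$ for trigonometric polynomials with these frequencies. It implies $\|\nabla h\|\le\omega\|h\|$, and therefore
$$\sum_k|F(k)|\le\|F\|+\|F'\|\le\theta\,\frac{1+\omega}{1-\omega}\,\|g\|.$$
Moreover $\|g\|=\sum_kg(k)$, since $g$ is non-negative and has degree less than $P$.

By summation by parts, the cycle contributes at most $c\sum_k|F(k)|$ to the difference of the expectations. Now sum over all cycles and use $(1+\omega)/(1-\omega)\le1+2/(9J)$. ∎

**Proof of Proposition 12.** Put $\Omega=1+2/(9J)$. Let $g_j=2$ at random positions and $g_j=1$ otherwise. Consider a prefix $w$ of length $j$ which follows the strategy of Lemma 9. Let $\mathbf e^w$ have a one at $(p,s)$ iff $p\in S$ and the automaton of $p$ reaches $s$ on $w$.

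We show by backward induction that $d(x,x+\mathbf e^w)\le c_j$ for all $x$ at the start of stage $j$, where
$$c_J=\frac{7\lambda\sqrt{|S|}}{nP},\qquad c_j=g_j\lambda^3\,\frac\Omega K\,c_{j+1}.$$
The case $j=J$ is Lemma 20.

Let $wb$ follow the strategy, and put $\mathbf e=\mathbf e^{wb}=R_b\mathbf e^w$. Consider a state $(z,v)$ before Step 3. Adding $\mathbf e$ to $z$ gives a state at distance at most $\lambda c_{j+1}$, by using the same noise on both sides. Adding $\mathbf e$ to $v$ gives distance at most $\lambda\Omega c_{j+1}/K$, by Lemma 11 applied to non-expansive functions.

The same two arguments, applied to Step 2, show that adding $\mathbf e$ to either $u$ or $v$ in a state $(u,v)$ gives distance at most $\lambda^2\Omega c_{j+1}/K$.

At an existential position, let $b$ be the letter chosen by the strategy. Adding $\mathbf e^w$ to $x^b$ is a bijection from the splittings of $x$ to those of $x+\mathbf e^w$, and this coupling proves the claim. At a random position, the successors differ by $(\mathbf e^{w0},\mathbf e^{w1})$, and we use the triangle inequality.

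Finally, $c_0=7\Omega^J\delta\sqrt{|S|}$ and $7e^{2/9}<9$. ∎

#### A.2.3 Spoiler Strategy

**Proof of Lemma 13.** In each coordinate, (2) gives
$$\mathbb E|\zeta(z'+c)-\zeta(z)|\ge|\mathbb E\zeta(z'+c)-\mathbb E\zeta(z)|=\kappa\,|\zeta(a/K+c)-1|.$$
Part 1 follows from Jensen's inequality and the monotonicity of $N$.

For Part 2, write $b/K=v+s$, where $v$ is an integer vector and $\|s\|_\infty\le1/2$. Put
$$k=z'-z+v,\qquad Z=N\langle k\rangle,\qquad\sigma=N\langle s\rangle.$$
Since $P$ divides $K$, subadditivity gives $\langle b\rangle\le K\langle s\rangle$ and $\langle a\rangle\le K\langle a/K+v\rangle$. Together with Part 1, we obtain
$$\sigma\ge N\langle b\rangle/K,\qquad\mathbb EZ\ge\kappa N\langle a\rangle/K.\tag{3}$$

The bound we want to prove is at most $2\cdot8n\cdot(P/2)/K=1/(8J)$. As $k$ is integral, we always have $\langle k+s\rangle\ge\langle s\rangle$. So we are done if $\sigma\ge1/(8J)$.

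Assume $\sigma<1/(8J)$. Integrality also implies that $Z=0$ or $Z\ge1$. If $Z=0$, then $N\langle k+s\rangle=\sigma$. If $Z\ge1$, then $N\langle k+s\rangle\ge Z-\sigma$ and $2\sigma\le Z/(4J)$. In both cases
$$N\langle k+s\rangle\ge\Bigl(1-\frac1{4J}\Bigr)Z+\sigma.$$
Take expectations and apply (3). ∎

**Proof of Lemma 14.** Homogeneity, the triangle inequality and sign invariance are inherited from $N_{j+1}$. Letters act injectively, so $N_j\ge\|\cdot\|_\infty$. Every state allows a letter, so unit vectors have norm at most $1$, which gives $N_j\le\|\cdot\|_1$.

A non-negative vector $a$ has a non-negative optimal splitting. Indeed, we may replace each entry of $a^b$ by $a\,|a^b|/(|a^0|+|a^1|)\le|a^b|$, reading $0/0$ as $0$.

Starting from $\mathbf 1_S$ at the empty prefix, define a vector $a_w\ge0$ for each prefix $w$. At a random position put $a_{wb}=R_ba_w/2$. At an existential position put $a_{wb}=R_ba^b$ for a non-negative optimal splitting of $a_w$. Then
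$$N_0(\mathbf 1_S)=\sum_{|w|=J}\|a_w\|_2.$$

For $p\in S$, the mass of component $p$ in $a_w$ sits on the state reached on $w$. It is conserved when passing to $w0$ and $w1$, and it is halved at random positions. Hence the entries $a_w(p)$ for $|w|=J$ form a fair distribution, supported on words accepted by $p$.

If fewer than $q$ components accept $w$, then $\|a_w\|_2\ge\sum_pa_w(p)/\sqrt q$. Sum over these words and apply Lemma 9 to each $p\in S$. ∎

**Proof of Proposition 15.** We extend vectors by zero outside $S$. With $g_j$ as above and $\vartheta=1-1/(4J)$, we show that $d(x,x+a)\ge c_jN_j\langle a\rangle$ for all $x,a$ at the start of stage $j$, where
$$c_J=\frac{4\lambda}{10nP},\qquad c_j=g_j\lambda^3\,\frac{\kappa^2\vartheta}K\,c_{j+1}.$$
The case $j=J$ is Lemma 20. For the induction step let $N=N_{j+1}$.

Before Step 3, the induction hypothesis and Lemma 13(1) give
$$d\bigl((z,v),(z+\xi,v+b)\bigr)\ge\lambda\kappa\,c_{j+1}\,N\langle\xi+b/K\rangle.$$
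Before Step 2, Lemma 13(2) then gives
$$d\bigl((u,v),(u+b^0,v+b^1)\bigr)\ge\lambda^2\,\frac{\kappa^2\vartheta}K\,c_{j+1}\bigl(N\langle b^0\rangle+N\langle b^1\rangle\bigr).$$

At a random position we have $b^i=R_ia$, and the bracket equals $2N_j\langle a\rangle$.

At an existential position, every outcome of every coupling has $b^i=R_ia^i$ for some splitting $(a^0,a^1)$ of $a$ over $\mathbb Z_M$. The pair $(\langle a^0\rangle,\langle a^1\rangle)$ is a real splitting of $\langle a^0\rangle+\langle a^1\rangle\ge\langle a\rangle$. So the bracket is at least $N_j\langle a\rangle$. This completes the induction.

Finally, $\kappa^{2J}\ge3/4$ and $\vartheta^J\ge3/4$, whence $c_0\ge\frac4{10}\cdot\frac9{16}\,\delta\ge\delta/5$. ∎

**Proof of Theorem 16.** *Hardness.* Nothing changes after the signs are shown, so the distance of the initial states equals $d_T$ for $T=3J+2$.

Replace each attenuator distribution and each final distribution by a rational one within total variation $\xi$. One step of the network uses at most $8n$ of them, so each $\Delta_S$ changes by at most $16nT\xi$. Polynomially many bits suffice to make this at most $\delta/(60\sqrt q)$. For the rounded network we thus have $\Delta_S\ge\delta/6$ in all cases, and
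$$\Delta_S\le10\delta\sqrt{|S|}\ \text{ for value }1,\qquad\Delta_S\ge\frac{\delta|S|}{20\sqrt q}\ \text{ for value at most }\tfrac12.\tag{4}$$

Take all components and $\eta=10\delta\sqrt n$, with an even $r\ge5/\varepsilon$. The gap in (4) is $\sqrt{n/q}/200$. Both $T$ and $\log(1/\delta)$ are $O(q^4\log q)$, while $n^\varepsilon\ge q^5$. So all claims hold once $q$ exceeds a constant.

*Membership.* Let $B$ be the product of all denominators in the network and in $\lambda$. By the integrality of transportation polytopes, every value of $d_k$ is a multiple of $B^{-k}$. Since $d_k$ is a pseudometric, $d_k^K(\mu,\nu)$ is the least cost of a transshipment with demand $\mu-\nu$ in the complete graph weighted by $d_k$. Overestimating the weights by some factor overestimates this cost by at most the same factor.

By [15, Theorem 1.1], minimum transshipment in an undirected graph with non-negative weights can be $(1+\xi)$-approximated by a deterministic PRAM with polynomial work, in time polynomial in $1/\xi$ and the logarithm of the graph size. We scale the data and pad the graph so that weights and demands are integers polynomial in its size.

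Apply this $T$ times, to all pairs in parallel, with $\xi=1/(4T)$, each time rounding up to a multiple of $\xi B^{-T}$. This approximates $d_T$ within a factor $(1+\xi)^{2T}\le2$ in polynomial parallel time, and hence in polynomial space [9]. That suffices unless $n$ is bounded by a constant, in which case the product has polynomial size.

Finally, by Lemma 3 and [6], $d(x,y)$ is either zero or at least $2^{-\mathrm{poly}}$. So for $\lambda<1$ it is within a factor $2$ of $d_T(x,y)$ for a polynomial $T$. ∎

**Proof of Theorem 17.** Take the rounded network with $r=4$, and put $\theta=\delta q^3<1$. Give each component a constant hidden bit $\sigma$, equal to its initial value, that is, $0$ on the left and $1$ on the right. After showing its signs, a component moves with probability $\theta$ to an absorbing state with a new label. Otherwise it restarts with value $\sigma$.

Let $D_S$ be the distance at a restart when the set of running components is $S$. Let $S'$ be the random set of those which restart once more, and put $c=\mathbb ED_{S'}$.

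A pair showing equal signs has distance $c$. Indeed, given the left outcome $S'$, any coupling pays either $D_{S'}$ or $1$, and it can always pay the former. By backward induction, every left–right pair within the round has distance $c+(1-c)d'$, where $d'$ is its distance in the one-round network. Hence
$$1-D_S=(1-\Delta_S)\,\mathbb E(1-D_{S'}),\qquad D_\emptyset=\Delta_\emptyset=0.$$
All components stop almost surely. So the initial distance satisfies $1-d=\mathbb E\prod_{k\ge0}(1-\Delta_{S_k})$, where $S_k$ is the set running in round $k$.

For value $1$, (4) and Jensen's inequality give
$$d\le10\delta\sum_k\sqrt{n(1-\theta)^k}\le\frac{20\delta\sqrt n}\theta=\frac{20}q.$$

For value at most $1/2$, put $\mu=\delta/(20\sqrt q)$. The lifetimes of the components are independent and geometric, so
$$1-d\le\mathbb E\,e^{-\mu\sum_k|S_k|}=\Bigl(\frac\theta{e^\mu-1+\theta}\Bigr)^n\le\Bigl(1+\frac\mu\theta\Bigr)^{-n}\le\frac\theta{n\mu}=\frac{20}{\sqrt q}.$$
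Both bounds are below $\varepsilon$ for large $q$. ∎

#### A.2.4 Algorithms

The notation of the reduction is no longer in force.

**Proof of Theorem 18.** Run a pair process $(X_t,Y_t)_{t<T}$ from $(x,y)$, using at time $t$ an optimal coupling for $d_{T-t-1}$. The event $E$ that the labels differ at some time has probability $d$.

Let $u^i_t=1$ if the labels of component $i$ have differed by time $t$, and $u^i_t=d^i_{T-t}(X^i_t,Y^i_t)$ otherwise. In the second case, choose a $d^i_{T-t-1}$-non-expansive function $f^i_t$ into $[0,1]$ with
$$u^i_t=\mathbb E_tf^i_t(X^i_{t+1})-\mathbb E_tf^i_t(Y^i_{t+1}),$$
where $\mathbb E_t$ conditions on the joint past. In the first case put $f^i_t=0$.

Fix a vector $g\ge0$ with $\|g\|_2=1$. Let $U_t=\sum_ig_iu^i_t$ and
$$M=\sum_{t<T-1}\sum_ig_i\bigl(f^i_t(X^i_{t+1})-\mathbb E_tf^i_t(X^i_{t+1})\bigr),$$
and define $M'$ likewise from $Y$. Non-expansiveness gives $U_{T-1}\ge U_0+M-M'$. Outside $E$ we have $U_{T-1}=0$. As $M$ and $M'$ have mean zero,
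$$(1-d)\,U_0\le\mathbb E[M'-M;\,E^c]=d\cdot\mathbb E[M-M'\mid E].$$

Given the joint past, the coordinates of $X_{t+1}$ are independent. Hoeffding's lemma therefore gives $\mathbb Ee^{sM}\le e^{s^2T/8}$. By Jensen's inequality, $s\,\mathbb E[M\mid E]\le s^2T/8+\ln(1/d)$ for all $s>0$. Optimizing over $s$ yields $\mathbb E[M\mid E]\le\sqrt{T\ln(1/d)/2}$, and the same holds for $-M'$.

Maximizing over $g$ proves the first claim. The second follows from Lemma 3 and Cauchy–Schwarz if $d\le1/2$, and it is immediate otherwise. ∎

For Theorem 19 we need an auxiliary result. Fix a pseudometric on $X=\prod_iX_i$. For a signed measure $\Gamma$ of total mass zero on the coordinates in a set $S$, put
$$\|\Gamma\|=\sup_{f,z}\Bigl|\sum_x\Gamma(x)f(x,z)\Bigr|,$$
where $f\colon X\to[0,1]$ is non-expansive and $z$ fixes the other coordinates. Clearly $\|\Gamma\otimes\xi\|\le\|\Gamma\|\,\|\xi\|_1$ for any signed measure $\xi$ on further coordinates.

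Let $H^2(\alpha,\beta)=\sum(\sqrt\alpha-\sqrt\beta)^2$. This function is jointly convex and bounded by the relative entropy, and $H$ is a metric.

**Lemma 21.** For $i\in G$ and $t\in[0,1]$, let $\alpha_i(t)$ and $\beta_i(t)$ be distributions on $X_i$ depending affinely on $t$. Assume $\sum_iH^2(\alpha_i(0),\alpha_i(1))\le2$, and likewise for $\beta$. For $S\subseteq G$ put $\alpha_S=\bigotimes_{i\in S}\alpha_i$, $\beta_S=\bigotimes_{i\in S}\beta_i$ and $\Gamma_S=\beta_S-\alpha_S$. If $\|\Gamma_S(t)\|\le b$ for all $S,t$, then $\|\Gamma'_S(t)\|\le64e^4b$ for all $S,t$.

**Proof.** Write $\alpha_i(t)=\alpha_i(\frac12)\,(1+(2t-1)h_i)$. Under $\alpha_i(\frac12)$ we have $\mathbb Eh_i=0$ and $\mathbb Eh_i^2\le H^2(\alpha_i(0),\alpha_i(1))$. For complex $t$ with $|2t-1|\le2$, this gives
$$\|\alpha_S(t)\|_1\le\prod_i\bigl(1+4\,\mathbb Eh_i^2\bigr)^{1/2}\le e^4.$$
By Cauchy's estimate, $\|\alpha'_S(t)\|_1\le2e^4$ on $[0,1]$, and likewise for $\beta$.

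Let $R$ be a uniform subset of $S$. An ordered pair of distinct indices lies in $R\times(S\setminus R)$ with probability $1/4$. Hence $\alpha''_S=4\,\mathbb E[\alpha'_R\otimes\alpha'_{S\setminus R}]$, and so
$$\Gamma''_S=4\,\mathbb E\bigl[\Gamma'_R\otimes\beta'_{S\setminus R}+\alpha'_R\otimes\Gamma'_{S\setminus R}\bigr].$$
With $M=\max_{S,t}\|\Gamma'_S(t)\|$, we get $\|\Gamma''_S\|\le16e^4M$. Taylor's formula with a step of length $h=1/(16e^4)$ inside $[0,1]$ now yields $M\le2b/h+M/2$. ∎

**Proof of Theorem 19.** Discounting changes $d_T$ by a factor between $\lambda^T$ and $1$, so we may assume $\lambda=1$. The case $d=0$ is detected by Lemma 3.

Fix $m\ge1$, and call $1,\frac12,\dots,2^{-m}$ the *scales*. For each $k\le T$ and each scale $v$, we compute tables $c^v_{k,i}\colon X_i^2\to\mathbb Q_{\ge0}$ that vanish on the diagonal. With $C^v_k(x,y)=\sum_ic^v_{k,i}(x_i,y_i)$, they will satisfy, for all $x,y$,
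$$d_k(x,y)\le v\ \Longrightarrow\ C^v_k(x,y)\le1,\tag{L}$$
$$d_k(x,y)\le A_k\,v\,\bigl(1+C^v_k(x,y)\bigr),\tag{U}$$
where $A_k=(C_0m^3)^k$ for an absolute constant $C_0$. For $k=0$ or $v=1$, the zero tables suffice.

*Construction.* Consider level $k+1$ and $v=2^{-l}$ with $l\ge1$. We use *modes* $j=0,\dots,l$, with probabilities $p_j=2^{-j-1}$ for $j<l$ and $p_l=2^{-l}$. Mode $j$ has the scale $v_j=v/p_j$.

If $a,b\in X_i$ have different labels, put $c^v_{k+1,i}(a,b)=1/v$. Otherwise let
$$w_i(a,b)=\min\sum_j\Bigl(\mathbb E_{\pi^j}c^{v_j}_{k,i}+H^2(\mu^j,\tau_ia)+H^2(\nu^j,\tau_ib)\Bigr).$$
Here the $\pi^j$ are distributions on $X_i^2$ with marginals $\mu^j,\nu^j$, such that $\sum_jp_j\pi^j$ is a coupling of $\tau_ia$ and $\tau_ib$.

This is a convex program. Since $2\sqrt{st}=\inf_{u>0}(us+t/u)$, restricting $u$ to a fine grid gives a linear program of polynomial size which determines $w_i$ within $1/n$. We let $c^v_{k+1,i}(a,b)$ be a multiple of $1/(4n)$ between $w_i/(12m^2)$ and $w_i/(12m^2)+1/(2n)$, choosing $0$ if $a=b$.

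*Proof of (L).* If $d_{k+1}(x,y)\le v<1$, the labels agree, and some coupling $\Pi$ of $\tau x$ and $\tau y$ has $\mathbb E_\Pi d_k\le v$. Sort the pairs by increasing $d_k$ and cut $\Pi$ into consecutive parts, so that $\Pi=\sum_jp_j\Pi^j$.

For $j<l$, the later parts have total mass $p_j$. So $d_k\le v_j$ on the support of $\Pi^j$, which is also true for $j=l$. By induction, $\mathbb E_{\Pi^j}C^{v_j}_k\le1$.

The marginals of $\Pi^j$ have density at most $1/p_j$ with respect to the product measures $\tau x$ and $\tau y$, so their relative entropies are at most $m$. Relative entropy with respect to a product is at least the sum of the relative entropies of the coordinates. Projecting the $\Pi^j$ to the components therefore shows
$$\sum_iw_i(x_i,y_i)\le(m+1)(1+2m)\le6m^2,$$
and (L) follows.

*Proof of (U).* We may assume that the labels agree. Put $w_i=w_i(x_i,y_i)$ and fix minimizers $\pi_i^j$.

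Place each component with $w_i>1$ in a group of its own. Merge the others into groups $G$ of weight $w_G=\sum_{i\in G}w_i\le1$, so that at most one group has weight at most $1/2$. Then
$$\sum_G\max\{1,w_G\}\le1+2\sum_iw_i\le1+24m^2\,C^v_{k+1}(x,y).$$
We can pass from $\tau x$ to $\tau y$ one group at a time. Hence, with the norm taken for $d_k$, it suffices to prove
$$\Bigl\|\bigotimes_{i\in G}\tau_iy_i-\bigotimes_{i\in G}\tau_ix_i\Bigr\|=O\bigl(mA_kv\max\{1,w_G\}\bigr).\tag{5}$$

For a singleton, (U) at level $k$ bounds the cost of the coupling $\sum_jp_j\pi_i^j$ by $A_kv(m+1+w_i)$.

Now let $w_G\le1$. For a distribution $\sigma$ on the modes and $S\subseteq G$, put
$$\Gamma_S(\sigma)=\bigotimes_{i\in S}\sum_j\sigma_j\nu_i^j-\bigotimes_{i\in S}\sum_j\sigma_j\mu_i^j.$$
Suppose that $\sigma$ only uses modes up to $j$. Let each component independently draw a mode $h$ from $\sigma$ and then a pair from $\pi_i^h$. Changing the coordinates one mode at a time and applying (U) at level $k$, we find
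$$\|\Gamma_S(\sigma)\|\le\sum_{h\le j}2A_kv_h\le6A_kv_j.$$

Let $\sigma^j$ be $p$ conditioned on the modes up to $j$. Then $\|\Gamma_G(\sigma^0)\|\le12A_kv$. For $j\ge1$, the point $\sigma^j$ lies on the segment from $\sigma^{j-1}$ to the pure mode $j$, at a parameter $t\le2p_j$.

On this segment, the Hellinger hypothesis of Lemma 21 follows from $w_G\le1$, convexity and the triangle inequality for $H$. So the lemma applies with $b=6A_kv_j$ and gives
$$\|\Gamma_G(\sigma^j)-\Gamma_G(\sigma^{j-1})\|=O(p_jA_kv_j)=O(A_kv).$$
Since $\sigma^l=p$, summing over $j$ proves (5).

*Output.* A non-zero $d$ is at least $B^{-T}$, with $B$ as in the proof of Theorem 16. For each $m\le\lceil T\log_2B\rceil$, compute $A_T2^{-m}(1+C_T^{2^{-m}}(x,y))$, and let $D$ be the minimum of these numbers and $1$.

By (U), $D\ge d$. If $2^{-m-1}<d\le2^{-m}$ with $m\ge1$, then (L) gives $D\le4(C_0m^3)^Td$. If $d>1/2$, then $D\le2d$. ∎
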